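\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{\downarrow}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\llb}{\langle\!\langle}
\newcommand{\rrb}{\rangle\!\rangle}

\title[Random multicurves with arbitrarily many cusps]{Length partition of random multicurves in large genus with arbitrarily many cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delecroix and Liu proved that the normalized lengths of the components of a random multicurve on a closed surface of genus $g$ converge to the Poisson--Dirichlet distribution $\PD(1/2)$ as $g\to\infty$. We find the limit for surfaces with $n$ cusps, with no restriction on $n=n(g)$. The non-separating components carry an asymptotically deterministic proportion $\rho$ of the length, of order $(1+n/g)^{-1/4}$, and they share it according to $\PD(1/2)$. Every separating component is negligible compared with $\rho$. The unrescaled lengths converge to $\PD(1/2)$ if and only if $n=o(g)$. For multicurves with unrestricted multiplicities we compute $\rho$ in closed form.
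\end{abstract}

\maketitle

\section{Introduction}

\subsection{Length statistics in large genus with cusps}
Let $X$ be a complete hyperbolic surface of finite area, of genus $g\ge2$ with $n\ge0$ cusps. A \emph{multicurve} is a formal sum $\sum h_i\gamma_i$ of disjoint simple closed geodesics with positive integer \emph{multiplicities} $h_i$. Its $i$-th \emph{component} has length $h_i\ell_X(\gamma_i)$. It is called \emph{separating} if $X\smallsetminus\gamma_i$ is disconnected.

Fix $m\in\{1,2,\dots\}\cup\{\infty\}$. Pick a multicurve uniformly among those with total length at most $R$ and multiplicities at most $m$. Divide the lengths of its components by the total length, and sort them in decreasing order. By work of Mirzakhani~\cite{Mir08}, Arana-Herrera~\cite{AH} and Liu~\cite{Liu}, this vector converges in distribution as $R\to\infty$ to a vector $L^{(g,n,m)\da}$ whose law does not depend on $X$. We write $L_{\rm ns}^{(g,n,m)\da}$ for the part coming from non-separating components. All vectors are padded with zeros.

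Let $U_1,U_2,\dots$ be independent with density $\frac12(1-x)^{-1/2}$ on $(0,1)$. The \emph{Poisson--Dirichlet distribution} $\PD(1/2)$ is the law of the decreasing rearrangement of $(U_i\prod_{j<i}(1-U_j))_{i\ge1}$. The main theorem of Delecroix and Liu~\cite{DL} says that $L^{(g,0,m)\da}$ converges to $\PD(1/2)$ in the product topology. It is the case $n=0$ of the following result.

\begin{thm}\label{thm:main}
For each $m$ there is a real-analytic function $\rho_m\colon[0,\infty)\to(0,1]$ with
\[
\rho_m(0)=1,\qquad \rho_m(\lambda)<1\ \text{ for }\lambda>0,\qquad \rho_m(\lambda)\asymp(1+\lambda)^{-1/4},
\]
and with the following property. Let $n=n(g)$ be any sequence of non-negative integers and put $\rho=\rho_m(n/(2g-2))$. Then, as $g\to\infty$:
\begin{enumerate}
\item $\rho^{-1}L_{\rm ns}^{(g,n,m)\da}$ converges in distribution to $\PD(1/2)$ in the space $\ell^1$;
\item the largest normalized length of a separating component, divided by $\rho$, tends to $0$ in probability.
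\end{enumerate}
In particular $\rho^{-1}L^{(g,n,m)\da}$ converges to $\PD(1/2)$ in the product topology.
\end{thm}

\begin{cor}
As $g\to\infty$, the vector $L^{(g,n,m)\da}$ converges to $\PD(1/2)$ if and only if $n=o(g)$.
\end{cor}

The function $\rho_m$ is defined in~\eqref{eq:rho}. It is elementary when $m=\infty$.

\begin{thm}\label{thm:explicit}
For $\beta\in(0,\pi/2]$ put $\tau=\beta\cot\beta$. The formula
\[
\lambda=\frac{\tau(2-\tau)}{\beta^2/3-\tau(1-\tau)}
\]
defines a decreasing bijection from $(0,\pi/2]$ to $[0,\infty)$, and
\[
\rho_\infty(\lambda)=\frac{\pi\sin^2\beta}{2\beta+\sin2\beta}.
\]
\end{thm}

For example $\rho_\infty(1)\approx0.969$, and $\rho_\infty(\lambda)\sim\frac\pi4\left(\frac{45}{4\lambda}\right)^{1/4}$ as $\lambda\to\infty$.

The proof also describes the short components, which the Poisson--Dirichlet limit does not see. For closed surfaces, a Poisson limit at this scale is announced in~\cite{DL} as work in progress.

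\begin{thm}\label{thm:short}
Suppose that $n=o(g)$. The point process formed by the non-zero entries of $6g\,L_{\rm ns}^{(g,n,m)\da}$ converges to the Poisson process on $[0,\infty)$ with intensity
\[
\nu(d\ell)=\sum_{h=1}^m\bigl(\cosh(\ell/h)-1\bigr)\,e^{-\ell}\,\frac{d\ell}{\ell}.
\]
The convergence holds jointly with that of Theorem~\ref{thm:main}, and the two limits are independent.
\end{thm}

\subsection{Further remarks}
\subsubsection{Earlier work}
The topology of a random multicurve on a closed surface of large genus was described by Delecroix, Goujard, Zograf and Zorich~\cite{DGZZ22}. Both that paper and~\cite{DL} rely on Aggarwal's asymptotics~\cite{Agg} for intersection numbers with $o(\sqrt g)$ marked points. When $n$ is at least of order $g$, that range is not enough. We use instead the uniform asymptotics of Guo, Yang and Zagier~\cite{GYZ}.

In the presence of cusps, Ren~\cite{Ren} compared the frequencies of separating and non-separating simple curves. In two other models, Budd and Lions~\cite{BL} studied Weil--Petersson random surfaces of large genus with many cusps, and Barazer, Giacchetto and Liu~\cite{BGL} found a Poisson limit for the short cycles of random metric maps.

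\subsubsection{Masur--Veech volumes}
For $m=\infty$, the total mass $Z_{g,n}$ defined in Section~\ref{ssec:law} is an explicit multiple of the Masur--Veech volume of the space $\mathcal Q_{g,n}$ of quadratic differentials~\cite{DGZZ21}. Its asymptotics are known in large genus with few poles~\cite{Agg}, and in fixed genus with many poles~\cite{CMS}; see~\cite{RZ} for a recent account. Formula~\eqref{eq:volume} below gives $Z_{g,n}$ in large genus up to bounded factors, uniformly in $n$.

\subsubsection{Loop models}
The curves that surround cusps behave like the loops of an $O(1)$ model on a random planar map. The equations of Section~\ref{sec:planar} are analogous to those of the nested loop approach of Borot, Bouttier and Guitter~\cite{BBG}, although we use no result from that theory. We make no claim about fixed genus and $n\to\infty$.

\subsection{Proof overview and structure of the paper}
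Section~\ref{sec:background} recalls the law of $L^{(g,n,m)\da}$. In Section~\ref{sec:core} we give a weight $s$ to each cusp and split a multicurve into a core of genus $g$ and planar pieces. Section~\ref{sec:planar} controls the planar pieces up to the critical value of $s$, which corresponds to $n/g\to\infty$. We solve the case $m=\infty$ exactly and treat finite $m$ by comparison. Section~\ref{sec:reduction} bounds the contribution of the cores with several vertices. In Section~\ref{sec:proof} we compute moments by singularity analysis, and we fix the number of cusps by a local limit theorem. The general plan, a reduction to one-vertex graphs followed by the method of moments, is that of~\cite{Agg,DGZZ22,DL}.

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and the constants $c,C>0$, depend only on $m$ and on the order of the moment under study. We put
\[
\chi=2g-2,\qquad N=3g-3.
\]

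\section{Background material}\label{sec:background}

\subsection{Random multicurves}\label{ssec:law}
The Kontsevich polynomials are
\[
V_{g,k}(x_1,\dots,x_k)=\sum_{d_1,\dots,d_k\ge0}\langle\tau_{d_1}\cdots\tau_{d_k}\rangle_g\prod_{i=1}^k\frac{(x_i^2/2)^{d_i}}{d_i!}.
\]
Here $\langle\tau_{d_1}\cdots\tau_{d_k}\rangle_g$ is the intersection number of $\psi$-classes on $\overline{\mathcal M}_{g,k}$, and it is $0$ in the unstable cases.

The topological type of a multicurve is encoded by its dual stable graph $G$, of genus $g$ with $n$ labelled legs, together with a multiplicity $h_\se\le m$ for each edge $\se$. On the triples $(G,h,x)$ with $x\in(0,\infty)^{E(G)}$, consider the measure
\begin{equation}\label{eq:measure}
\frac1{|\Aut G|}\prod_{\sv}V_{g_\sv,k_\sv}(x_\sv)\prod_\se x_\se\,e^{-h_\se x_\se}\,dx_\se .
\end{equation}
The list $x_\sv$ contains one variable $x_\se$ for each half-edge at the vertex $\sv$, and a $0$ for each leg. Let $Z_{g,n}$ be the total mass, and call $\ell_\se=h_\se x_\se$ the \emph{length} of $\se$.

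The frequency of each topological type is given in~\cite{Mir08} and~\cite[Theorem~1.22]{DGZZ21}. The distribution of the lengths within a type, for surfaces with cusps, is given in~\cite{AH}. Summing over types as in~\cite[Section~3]{DL} gives the following description.

\emph{Under the normalized measure~\eqref{eq:measure}, the sorted vector $(\ell_\se/\sum\ell_\se)_\se$ has the law of $L^{(g,n,m)\da}$, jointly with the topological type.}

By homogeneity, $\sum\ell_\se$ has the Gamma distribution with parameter $6g-6+2n$. Hence $\sum\ell_\se/(6g-6+2n)\to1$ in probability, and it is enough to study the $\ell_\se$.

\subsection{Asymptotics of intersection numbers}
Let $\kappa=2g-2+k>0$. The dimension constraint on $\bd=(d_1,\dots,d_k)$ reads $\sum(2d_i+1)=3\kappa$. When it holds, define $\mathcal C(\bd)$ by
\begin{equation}\label{eq:C}
\langle\tau_{d_1}\cdots\tau_{d_k}\rangle_g=\frac{\mathcal C(\bd)}4\Bigl(\frac32\Bigr)^{\kappa}\Gamma(\kappa)\prod_{i=1}^k\frac2{(2d_i+1)!!}.
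\end{equation}

\begin{thm}[{\cite[Theorem~1]{GYZ}}]\label{thm:GYZ}
As $g\to\infty$ we have $\mathcal C(\bd)=1/\pi+O(1/g)$, uniformly over all $k\ge1$ and all $\bd$ with positive entries.
\end{thm}

The next lemma is a weak form of~\cite[Theorem~2]{GYZ} that also covers genus $0$.

\begin{lem}\label{lem:C}
The numbers $\mathcal C(\bd)$ are bounded. They tend to $1/\pi$ uniformly when $g\to\infty$ and $\bd$ has $o(\sqrt g)$ zero entries.
\end{lem}

\begin{proof}
By the dilaton equation, deleting an entry $1$ does not change $\mathcal C$ when $\kappa\ge2$. Suppose that $\kappa\ge2$ and that $\bd$ has $p\ge1$ zeros and no entry $1$. The string equation writes $\mathcal C(\bd)$ as a positive combination of values of the same genus with $p-1$ zeros. The total weight is $(3\kappa-p)/(3\kappa-3)$. It is at most $5/3$, it is at most $1$ if $p\ge3$, and it is $1+O(p/g)$. Iterating, we reach either $\kappa=1$ or a vector with all entries at least $2$. There are finitely many such vectors in each genus, so Theorem~\ref{thm:GYZ} gives both claims.
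\end{proof}

\subsection{Moments of the Poisson--Dirichlet distribution}
Let $\bp=(p_1,\dots,p_r)$ be a possibly empty tuple of positive integers, with sum $p$. For a sequence $Y$, put $\mathcal P_\bp(Y)=\sum Y_{i_1}^{p_1}\cdots Y_{i_r}^{p_r}$, where the sum is over distinct indices $i_1,\dots,i_r$. If $Y$ has law $\PD(1/2)$, the Ewens sampling formula~\cite{Pit} gives
\[
\EE\,\mathcal P_\bp(Y)=\mathfrak m_\bp:=\frac{\Gamma(1/2)}{\Gamma(p+1/2)}\prod_{j=1}^r\frac{(p_j-1)!}2 .
\]

\begin{lem}\label{lem:PD}
Let $Y^{(g)}$ be random non-increasing non-negative sequences such that $\EE\,\mathcal P_\bp(Y^{(g)})\to\mathfrak m_\bp$ for every $\bp$. Then $Y^{(g)}$ converges in distribution to $\PD(1/2)$ in $\ell^1$.
\end{lem}

\begin{proof}
Products of power sums are linear combinations of the $\mathcal P_\bp$, and the power sums of $\PD(1/2)$ are bounded. So the power sums converge jointly in distribution, and in particular $\sum_iY^{(g)}_i\to1$. The non-increasing sequences with sum at most $2$ form a compact set in the product topology. On this set the power sums of degree at least $2$ are continuous and separate points. This gives convergence in the product topology. Since the sums converge too, Scheff\'e's lemma gives convergence in $\ell^1$.
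\end{proof}

\section{Cores, chains and trees}\label{sec:core}

For power series $\alpha_i(v)$ put
\[
\langle\alpha_1,\dots,\alpha_k\rangle_g=\sum_{\bd}\langle\tau_{d_1}\cdots\tau_{d_k}\rangle_g\prod_i\alpha_i^{(d_i)}(0).
\]
Let $J_x(v)=I_0(x\sqrt{2v})=\sum_d(x^2v/2)^d/d!^2$, where $I_0$ is the modified Bessel function. Then $V_{g,k}(x)=\langle J_{x_1},\dots,J_{x_k}\rangle_g$, and a cusp corresponds to $J_0=1$.

Let $t(v)$ be a power series whose coefficients lie in $s\mathbb R[[s]]$. Put
\[
\llb\alpha_1,\dots,\alpha_k\rrb^t_g=\sum_{l\ge0}\frac1{l!}\langle\alpha_1,\dots,\alpha_k,\underbrace{t,\dots,t}_l\rangle_g .
\]
Let $u\in s\mathbb R[[s]]$ be the solution of $u=t(u)$, and let $Q(v)=t(v)-v$. The following identities are classical; see~\cite{IZ}.

\begin{lem}\label{lem:shift}
We have $\llb\alpha\rrb_0^t=\int_0^u\alpha Q\,dv$ and $\llb\alpha_1,\alpha_2\rrb_0^t=\int_0^u\alpha_1\alpha_2\,dv$. If $2g-2+k>0$, then $\llb\alpha_1,\dots,\alpha_k\rrb_g^t$ is unchanged when each $\alpha_i$ is replaced by $\alpha_i(u+\cdot)$ and $t$ is replaced by $t(u+\cdot)-u$. We exclude $(g,k)=(0,0),(1,0)$ throughout.
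\end{lem}

\begin{proof}
Replace $\alpha_i$ by $\alpha_i(b+\cdot)$ and $t$ by $t(b+\cdot)-b$, and differentiate in $b$. By the string equation everything cancels except the term coming from $\langle\tau_0^3\rangle_0=1$. In the three cases, the derivative is $-\alpha(b)Q(b)$, $-\alpha_1(b)\alpha_2(b)$ and $0$. At $b=u$ the shifted $t$ has no constant term. The first two brackets then vanish, since a non-zero intersection number in genus $0$ has at least three entries $\tau_0$.
\end{proof}

Take a stable graph of genus $g\ge2$ with legs. Repeatedly delete a vertex of genus $0$ that carries exactly one half-edge, legs not counted, together with its edge. The deleted edges form \emph{trees}. They are the curves that bound a disc with cusps. Now forget the legs, and erase the remaining vertices of genus $0$ and valence $2$. This leaves a stable graph of genus $g$ without legs, the \emph{core}. Each edge of the core comes from a \emph{chain} of one or more curves. If the core has one vertex, the curves in chains are exactly the non-separating ones.

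Put $f(x)=\sum_{h=1}^me^{-hx}$ and
\[
K(v,y)=\int_0^\infty xf(x)J_x(v)J_x(y)\,dx,\qquad (K_b\alpha)(v)=\int_0^bK(v,y)\alpha(y)\,dy .
\]
Let $R_b(\cdot,y)=\sum_{j\ge0}K_b^jK(\cdot,y)$ be the resolvent kernel. It is symmetric, and it is a power series in $b,v,y$ with non-negative coefficients.

Give weight $s$ to each cusp, and use exponential generating series. From now on, $t(v)=t(v;s)$ is the series of the objects that can hang from a vertex, that is, a cusp or a tree. By Lemma~\ref{lem:shift},
\begin{equation}\label{eq:tree}
\begin{gathered}
t(v)=s+\int_0^\infty xf(x)J_x(v)W(x)\,dx=s+(K_uQ)(v),\\
W(x):=\llb J_x\rrb_0^t=\int_0^uJ_xQ\,dv .
\end{gathered}
\end{equation}
The series $t$, $W$ and $u=s+u_2s^2+\cdots$ have non-negative coefficients, and $u_2>0$. By the same lemma, the series of chains is $R_u$.

We apply the last statement of the lemma at the vertices of the core. This gives $\sum_nZ_{g,n}s^n/n!=\Phi(u,t)$, where
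\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(b,t)=\sum_G\frac1{|\Aut G|}\sum_d&\prod_\se\partial_1^{d_\se}\partial_2^{d'_\se}R_b(b,b)\\
&\times\prod_\sv\sum_{l\ge0}\frac1{l!}\sum_{i_1,\dots,i_l\ge1}\langle\tau_{d_\sv}\tau_{i_1}\cdots\tau_{i_l}\rangle_{g_\sv}\prod_{j=1}^lt^{(i_j)}(b).
\end{split}
\end{equation}
Here $G$ runs over the cores, and $d$ assigns a non-negative integer to each half-edge. The values of $d$ on the edge $\se$ are $d_\se$ and $d'_\se$, and $\tau_{d_\sv}$ is the product over the half-edges at $\sv$. We call the $i_j$ \emph{decorations}.

These identities already hold before we sum over the multiplicities and integrate over the variables $x_\se$. So the coefficient of $s^n$ in each term of~\eqref{eq:Phi} is the mass of a positive measure on families of lengths, each assigned to a chain or to the trees. These measures add up to the one induced by~\eqref{eq:measure}, divided by $n!$. In particular we may give extra weights to chosen curves or chains, according to their lengths.

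The \emph{length of a chain} is the sum of the lengths of its curves. For $p\ge0$, let $K^{[p]}$ and $R_b^{[p]}$ denote $K$ and $R_b$ weighted by the $p$-th power of the length. We have $I_0(x)\asymp e^x/\sqrt{1+x}$, and therefore
\begin{equation}\label{eq:K}
K^{[p]}(v,y)\asymp\bigl(1-\sqrt{2v}-\sqrt{2y}\bigr)^{-p-1}
\end{equation}
whenever $0\le v,y\le3/16$ and $\sqrt{2v}+\sqrt{2y}<1$. Indeed, if $\sqrt{2v}$ or $\sqrt{2y}$ is below $1/8$, then both sides are of order $1$. Otherwise the integrand is of order $x^pe^{-(1-\sqrt{2v}-\sqrt{2y})x}$ for $x\ge1$.

\section{The planar series}\label{sec:planar}

\subsection{Two identities}
Put
\[
q_b=(1-K_b)^{-1}1,\qquad q(b)=q_b(b),\qquad M(b)=\int_0^bq_b(v)\,dv,\qquad P=1-t'(u).
\]
Primes on $t$ denote derivatives in $v$. The series $q_b$, $q$ and $M$ have non-negative coefficients, and they converge for small $b$.

\begin{lem}\label{lem:ode}
We have $\partial_st=q_u$ and $M'=q^2$. Moreover
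\[
P=q(u)\,\frac{ds}{du},\qquad\frac{ds}{du}=\frac{M(u)}{u\,M'(u)}.
\]
\end{lem}

\begin{proof}
Differentiate~\eqref{eq:tree} in $s$. Since $Q(u)=0$, we get $\partial_st=1+K_u\partial_st$, so $\partial_st=q_u$. Differentiating $u=t(u)$ then gives $Pu'(s)=q(u)$. Next,
\begin{equation}\label{eq:dq}
\partial_bq_b=q(b)R_b(\cdot,b),\qquad\int_0^bR_b(v,b)\,dv=q(b)-1,
\end{equation}
which gives $M'=q^2$.

Let $\Delta=\partial_v\,v\,\partial_v$. We have $\Delta J_x=\frac12x^2J_x$, so $\Delta$ has the same effect on either variable of $K$. Apply $\Delta$ to $Q=s-v+K_uQ$ and integrate by parts twice. This gives $\Delta Q=-1+K_u\Delta Q+uPK(\cdot,u)$, that is,
\[
\Delta Q=-q_u+uPR_u(\cdot,u).
\]
Integrating over $[0,u]$ gives $-uP=-M(u)+uP(q(u)-1)$. Hence $M(u)=uPq(u)$, and the last formula follows.
\end{proof}

It follows that $u(s)$ converges for small $s$. Suppose that $s\ge0$, that $u(s)<1/8$ and that $M(u(s))<\infty$, and put $a=\sqrt{2u}$. We have $q_b(v)\le1+K(v,b)M(b)$, so $t(v)$ converges for $\sqrt{2|v|}<1-a$. For $a<z<1-a$, define
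\begin{equation}\label{eq:Hdef}
\begin{split}
H(z)&=z\int_u^{z^2/2}\frac{1-t'(v)}{\sqrt{z^2-2v}}\,dv\\
&=z\sqrt{z^2-2u}\,\Bigl(P-\sum_{j\ge1}\frac{t^{(j+1)}(u)\,(z^2-2u)^j}{(2j+1)!!}\Bigr).
\end{split}
\end{equation}

\begin{lem}\label{lem:H}
We have $H(z)=z^2-s-\int_0^\infty xW(x)\bigl(e^{-xz}+f(x)\cosh xz\bigr)\,dx$.
\end{lem}

\begin{proof}
Expanding $J_x$ in series gives
\begin{equation}\label{eq:abel}
\int_0^{z^2/2}\frac{J_x(v)\,dv}{\sqrt{z^2-2v}}=\frac{\sinh xz}x,\qquad\int_0^\infty e^{-xz}J_x(v)\,dx=\frac1{\sqrt{z^2-2v}}.
\end{equation}
Write $\int_u^{z^2/2}=\int_0^{z^2/2}-\int_0^u$ and use~\eqref{eq:tree}. We obtain
\[
\int_u^{z^2/2}\frac{Q(v)\,dv}{\sqrt{z^2-2v}}=sz-\frac{z^3}3+\int_0^\infty W(x)\bigl(f(x)\sinh xz-e^{-xz}\bigr)\,dx .
\]
Since $Q(u)=0$, the left side equals $\int_u^{z^2/2}Q'(v)\sqrt{z^2-2v}\,dv$. Its derivative in $z$ is $-H(z)$.
\end{proof}

\subsection{Exact solution for $m=\infty$}

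\begin{prop}\label{prop:exact}
Let $m=\infty$ and let $s>0$ be small. Write $\pi^2s=2\tau-\tau^2$, where $\tau=\sin^2\varphi$ and $\varphi>0$ is small. Then
\[
\pi\sqrt{2u}=\varphi+\sin\varphi\cos\varphi,\qquad M(u)=\frac2{\pi^2}\sin^2\varphi .
\]
For $a<z\le1/2$, let $\xi_-<\xi_+$ be the two roots in $(0,\pi/2]$ of $\xi+\tau\cot\xi=\pi z$. Then
\[
H(z)=\tfrac12\bigl(S(\xi_-)-S(\xi_+)\bigr),\qquad\text{where }S(\xi)=\frac{2\tau^2}{\pi^2\sin^2\xi}.
\]
\end{prop}

\begin{proof}
We work with power series in $s$, or equivalently in $\tau$. The coefficients of $D(z)=\int_0^\infty xW(x)e^{-xz}dx$ are polynomials in $z^{-2}$ without constant term, and $D=O(s)$. Lemma~\ref{lem:H} reads
\begin{equation}\label{eq:HD}
H(z)=z^2-s-\frac12D(z)-\frac12\sum_{h\in\mathbb Z}D(z+h).
\end{equation}
By~\eqref{eq:Hdef}, the coefficients of $H^2/z^2$ have no pole at $z=0$. These properties determine $D$. Indeed, with $H=\sum H_ks^k$ and $D=\sum D_ks^k$, the coefficient of $s^k$ in $H^2/z^2$ is $2H_k+z^{-2}\sum_{0<i<k}H_iH_{k-i}$, and the polar part of $H_k$ at $0$ is $-D_k$.

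Consider the formal roots $\xi_+=\pi z+O(\tau)$ and $\xi_-=O(\tau)$ of $\xi+\tau\cot\xi=\pi z$. The coefficients of $\xi_-$ are odd polynomials in $1/z$. Those of $\xi_+-\pi z$ are polynomials in $\cot\pi z$. Put
\[
E(\xi)=\frac2{\pi^2}\bigl(\xi^2+2\tau(\xi\cot\xi-1)\bigr),\qquad\tilde D=E(\xi_-).
\]
Then $\tilde D$ has the form required of $D$. Squaring the equation of the roots gives
\[
S(\xi_\pm)+E(\xi_\pm)=2(z^2-s).
\]

The $\xi_\pm$ are the two small roots of $\xi^2-\pi z\xi+\tau\xi\cot\xi$. By the Weierstrass preparation theorem, their symmetric functions are holomorphic near $(z,\tau)=(0,0)$. This applies to $E(\xi_+)+E(\xi_-)$, so the polar part of $S(\xi_+)$ at $z=0$ is $\tilde D$. The coefficients of $S(\xi_+)$ are $1$-periodic, have poles only at the integers, and vanish as $\operatorname{Im}z\to\pm\infty$. Therefore $S(\xi_+)=\sum_{h\in\mathbb Z}\tilde D(z+h)$.

With $\tilde D$ in place of $D$, the right side of~\eqref{eq:HD} thus becomes
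\[
\tilde H=\tfrac12\bigl(S(\xi_-)-S(\xi_+)\bigr)=\tfrac12\bigl(E(\xi_+)-E(\xi_-)\bigr).
\]
Since $E$ is even, $\tilde H$ is $\xi_+^2-\xi_-^2$ times a holomorphic unit. The sum $\xi_++\xi_-$ is odd in $z$ and equals $\pi z$ at $\tau=0$, so it is $z$ times a unit. Hence $\tilde H^2/z^2$ is $(\xi_+-\xi_-)^2$ times a unit, and it is holomorphic. This proves that $D=\tilde D$ and $H=\tilde H$. For small $s$, the formula for $H$ extends to $(a,1/2]$ by analytic continuation in $z$.

By~\eqref{eq:Hdef}, the function $H^2/z^2$ is also $z^2-2u$ times a unit. The two roots coincide at $\xi=\varphi$, which gives the formula for $u$. Finally, Lemma~\ref{lem:ode} gives
\[
d\log M=\frac{du}u\cdot\frac{du}{ds}=2\cot\varphi\,d\varphi .
\]
Since $M(u)\sim u\sim2\varphi^2/\pi^2$ as $\varphi\to0$, the formula for $M$ follows.
\end{proof}

\subsection{Estimates up to the critical point}
We return to an arbitrary $m$, and we put $\eps_b=1/8-b$.

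\begin{prop}\label{prop:crit}
There is $s_c>0$ such that $u(s)$ converges on $[0,s_c)$ and maps this interval onto $[0,1/8)$. Put $\delta=s_c-s$ and $\eps=\eps(s)=1/8-u(s)$. Uniformly for $0\le s<s_c$ and $0\le y\le u$,
\begin{equation}\label{eq:exponents}
\eps\asymp\delta^{3/4},\qquad u'(s)\asymp\eps/\delta,\qquad P\asymp\eps^{1/6},\qquad0\le Q(y)\lesssim(1/8-y)^{7/6}.
\end{equation}
Moreover, for $0\le b<1/8$,
\begin{align}
R_b(v,y)-K(v,y)&\lesssim\eps_b^{-1}&&\text{if }0\le v,y\le1/8+\eps_b/2,\label{eq:R}\\
R_b^{[p]}(v,y)-K^{[p]}(v,y)&\lesssim\eps_b^{-1-p}&&\text{if }0\le v,y\le1/8+\eps_b/4.\label{eq:Rp}
\end{align}
The left sides stand for the contributions of the chains with at least two curves.
\end{prop}

\begin{proof}
First let $m=\infty$. By Proposition~\ref{prop:exact}, the series $M(b)$ continues analytically along $[0,1/8)$, which corresponds to $0\le\varphi<\pi/2$. By Pringsheim's theorem it converges there. We have $M\le2/\pi^2$ and $\eps_b\asymp\cos^3\varphi$, and
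\[
q(b)^2=M'(b)=\frac{2\tan\varphi}{\varphi+\sin\varphi\cos\varphi}\asymp\eps_b^{-1/3}.
\]

Now let $m$ be finite, and indicate $m$ by a superscript. The kernel $B=K^{(\infty)}-K^{(m)}$ involves only multiplicities $h\ge2$. So it is non-negative and bounded on $[0,1/8]^2$. Hence, on $[0,b]$,
\[
q_b^{(m)}\le q_b^{(\infty)}=\bigl(1-K_b^{(m)}\bigr)^{-1}\bigl(1+B_bq_b^{(\infty)}\bigr)\le\bigl(1+M^{(\infty)}(b)\sup B\bigr)\,q_b^{(m)}.
\]
Thus $q(b)\asymp\eps_b^{-1/6}$ and $M(b)\asymp b$ for every $m$.

By Lemma~\ref{lem:ode}, $s$ is an analytic function of $u\in[0,1/8)$, with $ds/du\asymp\eps^{1/3}$. Let $s_c$ be its limit at $1/8$. The inverse function is analytic on $[0,s_c)$, so Pringsheim's theorem shows that the series $u(s)$ converges there. The first three estimates in~\eqref{eq:exponents} follow. Since $Q(y)$ vanishes at the value of $s$ where $u=y$, we also get
\[
0\le Q(y)=\int_y^uq_b(y)\,\frac{ds}{du}(b)\,db\lesssim\int_y^u\eps_b^{1/6}\,db .
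\]

By~\eqref{eq:dq} and the convexity of $q$,
\[
R_b(b,b)\le\frac{q'(b)}{q(b)}\le\frac{2\,q(b+\eps_b/2)}{\eps_b\,q(b)}\lesssim\eps_b^{-1}.
\]
By~\eqref{eq:K}, we have $K(v,y')\lesssim K(b,y')$ whenever $y'\le b$ and $v\le1/8+\eps_b/2$. Applying this at both ends of a chain gives~\eqref{eq:R}.

Finally, give the weight $e^{\vartheta\ell}$ to a chain of length $\ell$. This replaces $f(x)$ by $f((1-\vartheta)x)$. So it replaces $R_b(v,y)$ by $\mu R_{\mu b}(\mu v,\mu y)$, where $\mu=(1-\vartheta)^{-2}$, and similarly for $K$. Take $\vartheta=c\eps_b$ with $c$ small. Then~\eqref{eq:R} and the inequality $\ell^p\le p!\,\vartheta^{-p}e^{\vartheta\ell}$ give~\eqref{eq:Rp}.
\end{proof}

The decorations will be counted by the function
\begin{equation}\label{eq:phi}
\phi(b,t;\zeta)=1-\sum_{i\ge1}\frac{3\,t^{(i)}(b)\,(2\eps_b\zeta)^{i-1}}{(2i+1)!!}=1-\frac32\int_0^1t'(b+r\zeta\eps_b)\sqrt{1-r}\,dr .
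\end{equation}
We write $\phi_s(\zeta)$ for its value at $b=u(s)$ and $t=t(\cdot\,;s)$. Thus
\[
\phi_s(\zeta)=P-\sum_{j\ge1}\frac{3\gamma_j}{2j+3}\,\zeta^j,\qquad\text{where }\gamma_j=\frac{t^{(j+1)}(u)\,(2\eps)^j}{(2j+1)!!}\ge0 .
\]
The next inequality is what keeps the limit law the same for all values of $n/g$.

\begin{lem}\label{lem:positive}
For $0\le s<s_c$ we have $\sum_{j\ge1}2^j\gamma_j\le P$. Moreover $|1-t'(v;s')|\lesssim P$ for all complex $v,s'$ with $|v-u|\le\frac54\eps$ and $|s'-s|\le\delta/2$.
\end{lem}

\begin{proof}
Put $k(z)=e^{-xz}+f(x)\cosh xz$. A telescoping sum gives, for $z\le1/2$,
\[
k(z)-k(1-z)=\tfrac12(1+e^{-mx})\bigl(e^{-xz}-e^{-x(1-z)}\bigr)\ge0 .
\]
Since $W\ge0$, Lemma~\ref{lem:H} gives $H(1-z)\ge H(z)+1-2z$ for $a<z\le1/2$. As $z$ decreases to $a$, we have $H(z)\to0$. So $H$ is positive near $1-a$. The last factor in~\eqref{eq:Hdef} decreases with $z$, so it is positive whenever $0\le z^2-2u<1-2a$. We take $z^2-2u=4\eps=(1-2a)(1+2a)/2$ and obtain the first claim.

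By Taylor's formula,
\[
t'(u+\tfrac32\eps)-t'(u)=\sum_{j\ge1}\gamma_j\,\frac{(2j+1)!!}{2^jj!}\Bigl(\frac32\Bigr)^j\lesssim P .
\]
We apply this at the point $s+\delta/2$, where $\eps$ is at least half as large by the convexity of $u$. It gives $t'(1/8+\eps/4;s+\delta/2)\le1+CP$. Since $t'$ has non-negative coefficients,
\[
|t'(v;s')-t'(u;s)|\le t'(1/8+\eps/4;s+\delta/2)-t'(u;s)\lesssim P.\qedhere
\]
\end{proof}

The convexity of $u$ also gives
\begin{equation}\label{eq:ulip}
|u(s')-u(s)|\le\eps\,|s'-s|/\delta\qquad\text{for complex }s'\text{ with }|s'-s|<\delta .
\end{equation}

\subsection{The function $\rho_m$}
Define
\begin{equation}\label{eq:rho}
\begin{gathered}
A(s)=\tfrac23(2\eps)^{3/2}\phi_s(1)=2\int_a^{1/2}H(z)\,dz,\\
\lambda(s)=-\frac{sA'(s)}{A(s)},\qquad\rho_m(\lambda(s))=\frac{H(1/2)}{(3+2\lambda(s))\,A(s)} .
\end{gathered}
\end{equation}
Lemma~\ref{lem:positive} gives $\phi_s(1)\asymp P$, so $A\asymp\delta^{5/4}$.

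At $\zeta=1$, the argument of $t'$ in~\eqref{eq:phi} is $(1-r)u+r/8$. So $1-\phi_s(1)$ is a series in $s$ with non-negative coefficients. Therefore the series
\begin{equation}\label{eq:logA}
-\log\bigl(12A(s)\bigr)=-\tfrac32\log\bigl(1-8u(s)\bigr)-\log\phi_s(1)
\end{equation}
is a sum of two series with non-negative coefficients. Its $j$-th derivative is $\asymp\delta^{-j}$ for $j=1,2,3$. The lower bound comes from the first term and~\eqref{eq:exponents}. The upper bound comes from $A(s+\delta/2)\asymp A(s)$. In particular $\lambda$ is an analytic diffeomorphism from $[0,s_c)$ to $[0,\infty)$, and $\lambda\asymp s/\delta$. So $\rho_m$ is well defined and analytic.

By~\eqref{eq:Hdef} and Lemma~\ref{lem:positive},
\begin{equation}\label{eq:HA}
\frac{H(1/2)}A=\frac3{8\eps}\Bigl(1+\frac{2\phi_s'(1)}{3\phi_s(1)}\Bigr)=\frac3{8\eps}\cdot\frac{P-\sum\gamma_j}{\phi_s(1)}\in\Bigl[\frac3{16\eps},\frac3{8\eps}\Bigr].
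\end{equation}
Hence $\rho_m(0)=1$ and $\rho_m\asymp\delta/\eps\asymp(1+\lambda)^{-1/4}$. By~\eqref{eq:logA},
\[
3+2\lambda\ge3+\frac{3su'}\eps=\frac3{8\eps}\bigl(1+8(su'-u)\bigr).
\]
Since $su'>u$ for $s>0$, we get $\rho_m(\lambda)<1$ for $\lambda>0$. Thus $\rho_m$ has the properties listed in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We use Proposition~\ref{prop:exact}. At $z=1/2$ we have $\xi_+=\pi/2$ and $\xi_-=\pi/2-\beta$, where $\tau=\beta\cot\beta$. So $H(1/2)=\beta^2/\pi^2$. Changing variables from $z$ to $\xi$ in~\eqref{eq:rho} gives
\[
A=\frac1\pi\int_{\pi/2-\beta}^{\pi/2}S(\xi)\Bigl(\frac\tau{\sin^2\xi}-1\Bigr)d\xi=\frac{2\beta}{\pi^3}\Bigl(\frac{\beta^2}3-\tau(1-\tau)\Bigr).
\]
The map $\beta\mapsto s=\tau(2-\tau)/\pi^2$ is a decreasing analytic diffeomorphism from $(0,\pi/2]$ to $[0,\pi^{-2})=[0,s_c)$. So these formulas extend from small $s$ to all $s<s_c$. Using $\beta\,d\tau/d\beta=\tau-\tau^2-\beta^2$, we find $A'(s)=-2\beta/\pi$. This gives the formula for $\lambda$. It also gives $\rho_\infty=\frac{\pi\beta/2}{\beta^2+\tau+\tau^2}$, which simplifies to the stated expression.
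\end{proof}

\subsection{Decay on circles}
For $|\theta|\le\pi$ put $\omega(\theta)=\min(|\theta/\delta|^2,|\theta/\delta|^{3/4})$.

\begin{lem}\label{lem:circle}
We have
\[
u(s)-\Rea u(se^{i\theta})\gtrsim s\,\eps\,\omega(\theta),\qquad u(s)-|u(se^{i\theta})|\gtrsim s^2\eps\,\omega(\theta).
\]
\end{lem}

\begin{proof}
Write $u=\sum u_ks^k$, with $u_1=1$. Expand $u(s)^2-|u(se^{i\theta})|^2$ and keep only the terms that involve $u_1$. Since $u(s)\asymp s$, we obtain
\begin{equation}\label{eq:cos}
u(s)-|u(se^{i\theta})|\gtrsim\sum_{k\ge2}u_ks^k\bigl(1-\cos(k-1)\theta\bigr).
\end{equation}
If $s\le s_c/2$, then $\eps\omega\asymp\theta^2$. The first claim then follows from $u_1=1$, and the second from $u_2>0$.

If $s\ge s_c/2$, it is enough to prove the second claim. By~\eqref{eq:exponents}, we have $\sum_kku_ks_c^ke^{-k/x}\asymp x^{1/4}$ for $x\ge1$. So $\sum_{k\le x}ku_ks_c^k\lesssim x^{1/4}$. By this bound, the terms with $k\notin[x/C,Cx]$ make up less than half of the first sum when $C$ is large. Together with $u_2>0$, this gives
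\[
\sum_{2\le k\le x}k^2u_ks_c^k\gtrsim x^{5/4}\qquad(x\ge2).
\]
Take $x=\max(2,\min(1/|\theta|,1/\delta))$. For $k\le x$ we have $s^k\gtrsim s_c^k$. So the right side of~\eqref{eq:cos} is $\gtrsim\theta^2x^{5/4}\asymp\eps\omega$.
\end{proof}

\section{Reduction in the asymptotic regime}\label{sec:reduction}

Consider a vertex $\sv$ of the core with $k_\sv$ half-edges, and put $\chi_\sv=2g_\sv-2+k_\sv$. Then $\sum_\sv\chi_\sv=\chi$. The dimension constraint at $\sv$ is
\begin{equation}\label{eq:dim}
\sum_{j=1}^{k_\sv}(d_j+\tfrac12)+\sum_{j=1}^l(i_j-1)=\tfrac32\chi_\sv .
\end{equation}
By~\eqref{eq:C} and~\eqref{eq:dim}, the corresponding vertex factor in~\eqref{eq:Phi} equals
\begin{equation}\label{eq:vertex}
\frac{\mathcal C}4\Bigl(\frac23(2\eps_b)^{3/2}\Bigr)^{-\chi_\sv}\prod_{j=1}^{k_\sv}\frac{2(2\eps_b)^{d_j+1/2}}{(2d_j+1)!!}\cdot\frac{\Gamma(\chi_\sv+l)}{l!}\prod_{j=1}^l\frac{3\,t^{(i_j)}(b)(2\eps_b)^{i_j-1}}{(2i_j+1)!!}.
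\end{equation}
We attach the factors of the first product to the edges. This leads to the series
\begin{equation}\label{eq:Lambda}
\begin{split}
\Lambda_p(b;\zeta)&=2\sum_{d,d'\ge0}\frac{(2\eps_b\zeta)^{d+d'+1}\,\partial_1^d\partial_2^{d'}R_b^{[p]}(b,b)}{(2d+1)!!\,(2d'+1)!!}\\
&=4\eps_b\zeta\int_0^1\!\!\int_0^1R_b^{[p]}(v_r,v_{r'})\,dr\,dr',
\end{split}
\end{equation}
where $v_r=b+\zeta\eps_b(1-r^2)$. A loop, with its symmetry factor $1/2$, is counted by $\Lambda_0$. We call the exponent of $\zeta$ the \emph{degree} of the edge.

Keep only the one-vertex cores, replace $\mathcal C$ by $1/\pi$, and allow any number of loops. The resulting sum is
\begin{equation}\label{eq:model}
\tilde\Phi(b,t)=\frac{\Gamma(\chi)}{4\pi}\Bigl(\frac23(2\eps_b)^{3/2}\Bigr)^{-\chi}[\zeta^N]\,\phi(b,t;\zeta)^{-\chi}\,e^{\Lambda_0(b;\zeta)}.
\end{equation}
The explicit powers of $\eps_b$ cancel. So $\tilde\Phi$, like $\Phi$, is a series with non-negative coefficients in $b$ and in the coefficients of $t$. The coefficient $[s^n]\tilde\Phi(u,t)$ is the mass of a positive measure on families of lengths. We call the normalization of this measure the \emph{reduced model}.

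\subsection{The loop series}

\begin{lem}\label{lem:loops}
There is $\eta\in(0,1/10]$ with the following property. For $0\le b_0<1/8$, the functions
\[
\Lambda_0(b;\zeta)+\tfrac12\log(1-\zeta)\qquad\text{and}\qquad\bigl(4\eps_b(1-\zeta)\bigr)^p\Lambda_p(b;\zeta)\quad(p\ge1)
\]
extend holomorphically to $|b-b_0|\le\eta\eps_{b_0}$, $|\zeta|\le1+\eta$. They are bounded there, uniformly in $b_0$. The second function equals $(p-1)!/2$ at $\zeta=1$. The contribution to $\Lambda_p$ of the chains with at least two curves is holomorphic and $O(\eps_{b_0}^{-p})$ on this domain, for every $p\ge0$.
\end{lem}

\begin{proof}
In this proof we write $\eps=\eps_{b_0}$. Fix a small $\eta_0$, and take $\eta$ much smaller than $\eta_0^2$. On the domain we have $|v_r|\le1/8+4\eta\eps$. So the last assertion follows from~\eqref{eq:Rp}, applied at $b_0+\eta\eps$.

The chains with a single curve contribute
\begin{equation}\label{eq:single}
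2\int_0^\infty x\sum_{h=1}^m(hx)^pe^{-hx}\,U(x)^2\,dx,\qquad U(x)=\sqrt{2\eps_b\zeta}\int_0^1J_x(v_r)\,dr .
\end{equation}
We have $|J_x(v)|\le I_0(x\Rea\sqrt{2v})$ and $(\Rea\sqrt{2v})^2=|v|+\Rea v$.

Suppose first that $|\zeta-1|\ge\eta_0$. Then
\[
|v_r|+\Rea v_r\le2b_0+(|\zeta|+\Rea\zeta)\eps+O(\eta\eps)\le1/4-c\eps .
\]
By~\eqref{eq:K}, the integral~\eqref{eq:single} is holomorphic and $O(\eps^{-p})$ in this region.

Suppose now that $|\zeta-1|\le2\eta_0$. Define $z$ near $1/2$ by $z^2=1/4-2\eps_b(1-\zeta)$, so that $|z-1/2|\le5\eta_0\eps$. We have $|U(x)|^2\lesssim\eps\,I_0(x(1/2+8\eta\eps))^2$. So the terms with $h\ge2$ and the range $x\le1/\eps$ contribute a holomorphic function that is $O(\eps^{-p})$.

For $x\ge1/\eps$ we use~\eqref{eq:abel}:
\[
U(x)=\frac{\sinh xz}x-\int_0^b\frac{J_x(v)\,dv}{\sqrt{z^2-2v}}=\frac{e^{xz}}{2x}+O\Bigl(\frac{e^{x(1/2-\eps)}}x\Bigr).
\]
Indeed, $|z^2-2v|\ge\eps$ on the segment $[0,b]$, and $\sqrt{2|b|}\le1/2-\eps$, and $\int_0^{|b|}J_x\,dv\lesssim x^{-3/2}e^{x\sqrt{2|b|}}$. Therefore, up to a holomorphic function that is $O(\eps^{-p})$, the integral~\eqref{eq:single} equals
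\[
\frac12\int_{1/\eps}^\infty x^{p-1}e^{-(1-2z)x}\,dx .
\]
Up to another such function, this is $-\frac12\log((1-2z)/\eps)$ if $p=0$, and $\frac12(p-1)!\,(1-2z)^{-p}$ if $p\ge1$. These identities hold where the integrals converge, and they provide the continuation. We conclude because $1-2z=8\eps_b(1-\zeta)/(1+2z)$.
\end{proof}

By the lemma, $e^{\Lambda_0}\prod_i\Lambda_{p_i}$ is $\eps_b^{-p}(1-\zeta)^{-p-1/2}$ times a series whose coefficients decay exponentially. Hence, for real $b$,
\begin{equation}\label{eq:coef}
[\zeta^j]\,e^{\Lambda_0}\prod_i\Lambda_{p_i}\lesssim\eps_b^{-p}(1+j)^{p-1/2},\qquad\sum_{j\le N}[\zeta^j]\Lambda_0\lesssim\log g .
\end{equation}

\subsection{Cores with several vertices}
Let $0\le b\le u(s)$ and $t=t(\cdot\,;s)$. By~\eqref{eq:phi}, $\phi(b,t;1)$ decreases with $b$. So
\begin{equation}\label{eq:Theta}
\Gamma(\chi)\Bigl(\frac23(2\eps_b)^{3/2}\phi(b,t;1)\Bigr)^{-\chi}\le\Theta(b):=\Gamma(\chi)\,A(s)^{-\chi}\Bigl(\frac\eps{\eps_b}\Bigr)^N .
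\end{equation}
Call a term of $\Phi$ or of $\tilde\Phi$ \emph{bad} if its core has several vertices, or if it has one vertex and more than $\log^2g$ loops. Let $\Phi^{\rm bad}$ be the sum of all bad terms.

\begin{prop}\label{prop:bad}
For large $g$ we have $\Phi^{\rm bad}(b,t)\lesssim g^{-9/10}\,\Theta(b)$, uniformly for $0\le s<s_c$ and $0\le b\le u(s)$.
\end{prop}

\begin{proof}
We use~\eqref{eq:vertex}, and we bound $\mathcal C$ by Lemma~\ref{lem:C}. Summed without constraint, the decorations at $\sv$ contribute $\Gamma(\chi_\sv)\phi(b,t;1)^{-\chi_\sv}$. Every edge has degree at most $N$, so by~\eqref{eq:coef} its total weight is at most $C\log g$. Hence the bad one-vertex terms contribute at most
\[
C\,\Theta(b)\sum_{k>\log^2g}\frac{(C\log g)^k}{k!},
\]
which is much smaller than required.

In a core with $j+1\ge2$ vertices, choose a vertex $\sv_0$ for which $\chi_\sv$ is maximal, and call this value $\chi_0$. Label the other vertices, and label their half-edges. Let $\chi_i$ and $k_i$ be the data of the $i$-th vertex, so that $1\le\chi_i\le\chi/2$ and $k_i\le\chi_i+2$. Put $k=k_1+\dots+k_j$.

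Given these numbers, the core is determined by its number of loops at $\sv_0$ and by an involution of the $k$ labelled half-edges. The fixed points of the involution are the half-edges joined to $\sv_0$. There are $\sum_i\binom k{2i}(2i-1)!!\le2^k\sqrt{k!}$ involutions.

Once all other data are chosen, \eqref{eq:dim} fixes the total degree of the loops at $\sv_0$. So the sum over these loops is at most one coefficient of $e^{\Lambda_0}$, which is $O(1)$ by~\eqref{eq:coef}. There are at most $k$ other edges. Stirling's formula gives
\[
\frac{\Gamma(\chi_0)\Gamma(\chi_1)\cdots\Gamma(\chi_j)}{\Gamma(\chi)}\le C^j\prod_{i=1}^j\Bigl(\frac{\chi_i}\chi\Bigr)^{\chi_i}.
\]
The cores with $j+1$ vertices therefore contribute at most $\Theta(b)$ times
\begin{equation}\label{eq:multi}
\frac{C^j}{j!}\sum_{\chi_i,\,k_i}\Bigl(\frac{k!}{k_1!\cdots k_j!}\Bigr)^{1/2}\prod_{i=1}^j\Bigl(\frac{\chi_i}\chi\Bigr)^{\chi_i}\frac{(C\log g)^{k_i}}{\sqrt{k_i!}} .
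\end{equation}

Put $r_i=\frac12(1/j+\chi_i/\chi)$. Since $\sum r_i\le1$, the multinomial coefficient is at most $\prod r_i^{-k_i}$. Since $k_i\le\chi_i+2$,
\[
r_i^{-k_i/2}\le2^{k_i/2}\min(j,\chi/\chi_i)^{k_i/2}\le2^{k_i/2}\,j\,(\chi/\chi_i)^{\chi_i/2}.
\]
For $\alpha\in\{1/2,1\}$ put
\[
\Sigma_\alpha=\sum_{1\le x\le\chi/2}\Bigl(\frac x\chi\Bigr)^{\alpha x}\sum_{y\le x+2}\frac{(C\log g)^y}{\sqrt{y!}} .
\]
For $j=1$ the multinomial coefficient is $1$, so~\eqref{eq:multi} is at most $C\Sigma_1$. For $j\ge2$ it is at most $(C\Sigma_{1/2})^j$, because $j^j\le e^jj!$.

It remains to estimate $\Sigma_\alpha$. The term $x=1$ is $O(g^{-\alpha}\log^3g)$. For $2\le x\le\sqrt\chi$, the term is $O(\chi^{-\alpha x/2}(C\log g)^{x+2})$. For $x>\sqrt\chi$, it is at most $2^{-\alpha x}e^{C\log^2g}$. So $\Sigma_\alpha\lesssim g^{-\alpha}\log^4g$, and the sum of~\eqref{eq:multi} over $j\ge1$ is $O(g^{-1}\log^8g)$.
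\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

From now on, $s\in[0,s_c)$ is the solution of $\lambda(s)=n/\chi$. Put
\[
\sigma^2=\chi s\lambda'(s),\qquad T=\chi\,\frac{H(1/2)}{A(s)},\qquad\Omega=s^{-n}\,\Gamma(\chi)A(s)^{-\chi}.
\]
By Section~\ref{sec:planar},
\[
n\asymp gs/\delta,\qquad\sigma^2\asymp gs/\delta^2,\qquad T=(6g-6+2n)\rho\asymp g/\eps .
\]
We extract the coefficient of order $n$, still denoted by $[s^n]$, by Cauchy's formula on the circle $s'=se^{i\theta}$. If $n=0$, then $s=0$ and $s^{-n}=1$, and the formula is just evaluation at $0$.

Let $\Phi'$ be any of our series with non-negative coefficients. Then
\[
|\Phi'(u(s'),t(\cdot\,;s'))|\le\Phi'(b,t(\cdot\,;s)),\qquad\text{where }b=|u(s')|\le u(s).
\]
For this value of $b$, Lemma~\ref{lem:circle} gives
\[
(\eps/\eps_b)^N\le\Xi(\theta):=\bigl(1+cs^2\omega(\theta)\bigr)^{-N}.
\]
Distinguishing the cases $s\le s_c/2$ and $s\ge s_c/2$, we find
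\begin{equation}\label{eq:Xi}
\int_{-\pi}^\pi\Xi(\theta)\,d\theta\lesssim\frac\delta{1+s\sqrt g}\lesssim\frac{g^{1/4}}{1+\sigma}.
\end{equation}
The second inequality holds because $\sigma\delta\asymp g^{1/4}(s\sqrt g)^{1/2}$. If $s$ is bounded below, then for each fixed $c'>0$ the range $|\theta|\ge c'\delta$ contributes only $O(\delta e^{-cg})$ to the integral.

\subsection{Moments in the reduced model}
Let $\tilde\Phi_\bp$ be obtained from~\eqref{eq:model} by replacing $e^{\Lambda_0}$ with $e^{\Lambda_0}\prod_i\Lambda_{p_i}$. Then $[s^n]\tilde\Phi_\bp/[s^n]\tilde\Phi$ is the expectation, in the reduced model, of $\mathcal P_\bp$ evaluated at the lengths of the chains.

\begin{prop}\label{prop:moments}
As $g\to\infty$, for any sequence $n=n(g)$,
\[
[s^n]\tilde\Phi\asymp\frac\Omega{(1+\sigma)\sqrt g},\qquad\frac{[s^n]\tilde\Phi_\bp}{T^p\,[s^n]\tilde\Phi}\longrightarrow\mathfrak m_\bp .
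\]
\end{prop}

\begin{proof}
\emph{Step 1: the coefficient of $\zeta^N$.}
Put $F_{s'}(\zeta)=-\frac23\log(\phi_{s'}(\zeta)/\phi_{s'}(1))$, so that $\phi_{s'}(\zeta)^{-\chi}=\phi_{s'}(1)^{-\chi}e^{NF_{s'}(\zeta)}$.

For $|\zeta|\le6/5$, Lemma~\ref{lem:positive} gives $|\phi_s'|\le0.3P$ and $|\phi_s-P|\le0.36P$. Hence $|F_s'|\le1/3$. The non-constant Taylor coefficients of $F_s$ are non-negative, so $\Rea F_s(\zeta)\le F_s(1+\eta)\le\eta/3$ on the circle $|\zeta|=1+\eta$.

By~\eqref{eq:phi}, \eqref{eq:ulip} and Lemma~\ref{lem:positive}, the function $\phi_{s'}(\zeta)$ is holomorphic and $O(P)$ for $|s'-s|\le\delta/50$ and $|\zeta|\le6/5$. By Cauchy's estimates, there is a constant $\eta'\in(0,\eta]$ such that, on the disc $\mathcal D=\{|s'-s|\le\eta'\delta\}$,
\[
|F_{s'}'|\le\tfrac12\ \text{ for }|\zeta|\le1+\eta,\qquad\Rea F_{s'}\le\tfrac\eta2\ \text{ for }|\zeta|=1+\eta .
\]

Let $s'\in\mathcal D$. By~\eqref{eq:ulip} and Lemma~\ref{lem:loops},
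\[
e^{\Lambda_0}\prod_i\Lambda_{p_i}=(4\eps(s'))^{-p}(1-\zeta)^{-p-1/2}\,\mathcal G_\bp(\zeta),
\]
where $\mathcal G_\bp$ is holomorphic and bounded for $|\zeta|\le1+\eta$. Moreover $\mathcal G_\bp(1)=\mathcal G_\emptyset(1)\prod_i\frac12(p_i-1)!$ and $|\mathcal G_\emptyset(1)|\asymp1$.

We compute the coefficient of $\zeta^N$ as in~\cite[Chapter~VI]{FS}. The contour consists of the circle $|\zeta|=1+\eta$ and of a loop around the slit $[1,1+\eta]$, which turns around $1$ at distance $1/N$. On the circle, $e^{NF_{s'}}\zeta^{-N}$ is exponentially small. On the loop we put $\zeta=1+y/N$. Then $e^{NF_{s'}}\zeta^{-N}$ is $O(e^{-c\Rea y})$. For bounded $y$ it equals $e^{-\kappa y}+o(1)$, where $\kappa=1-F_{s'}'(1)$. By Hankel's formula,
\[
[\zeta^N]\,(1-\zeta)^{-p-1/2}\mathcal G_\bp(\zeta)\,e^{NF_{s'}(\zeta)}=\frac{\mathcal G_\bp(1)\,(\kappa N)^{p-1/2}}{\Gamma(p+1/2)}\,(1+o(1)).
\]
Thus, uniformly for $s'\in\mathcal D$,
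\begin{equation}\label{eq:quasi}
\tilde\Phi_\bp(u(s'),t(\cdot\,;s'))=\Gamma(\chi)\,A(s')^{-\chi}\,N^{-1/2}\,\mathcal B(s')\,T(s')^p\,\bigl(\mathfrak m_\bp+o(1)\bigr),
\end{equation}
where $\mathcal B=\mathcal G_\emptyset(1)/(4\pi^{3/2}\kappa^{1/2})$ and $T(s')=\kappa N/(4\eps(s'))$. By~\eqref{eq:HA}, we have $T(s)=T$. The functions $\mathcal B(s')$ and $T(s')/T$ are holomorphic on $\mathcal D$, and their moduli are of order $1$. So they change by a factor $1+o(1)$ when $|s'-s|=o(\delta)$.

\smallskip
\emph{Step 2: a local limit theorem.}
By~\eqref{eq:logA}, the function $\Psi(\theta)=(A(se^{i\theta})/A(s))^{-\chi}$ is the characteristic function of a compound Poisson variable $\mathcal N$. Its mean is $n$, its variance is $\sigma^2$, and its third cumulant is $O(gs/\delta^3)$. Keeping only the first term of~\eqref{eq:logA} and using Lemma~\ref{lem:circle}, we get
\[
|\Psi(\theta)|\le\Bigl|\frac\eps{\eps(se^{i\theta})}\Bigr|^N\le\bigl(1+cs\,\omega(\theta)\bigr)^{-N}.
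\]
This is at most $e^{-c\sigma^2\theta^2}$, except possibly when $s\ge s_c/2$ and $|\theta|\ge\delta$. That range contributes $O(\delta e^{-cg})$ to $\int|\Psi|$. Hence $\int|\Psi|\lesssim1/(1+\sigma)$. Moreover, the contribution of $|\theta|\ge y/(1+\sigma)$ is $o(1/(1+\sigma))$ as $y,g\to\infty$.

We claim that
\begin{equation}\label{eq:llt}
\PP(\mathcal N=n)\asymp1/(1+\sigma).
\end{equation}
After passing to a subsequence, either $n$ is constant or $n\to\infty$. If $n$ is constant, then $s=O(1/g)$ and $\sigma$ is bounded. In that case $\mathcal N$ converges to a Poisson variable of mean $n$, and~\eqref{eq:llt} holds. If $n\to\infty$, then $gs\to\infty$, so the third cumulant is $o(\sigma^3)$. Since $\mathcal N$ is compound Poisson, it follows that $\Psi(y/\sigma)e^{-iny/\sigma}\to e^{-y^2/2}$. Fourier inversion and the bound on $|\Psi|$ then give $\PP(\mathcal N=n)\sim1/(\sigma\sqrt{2\pi})$.

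\smallskip
\emph{Step 3: the coefficient of $s^n$.}
On the arc where $se^{i\theta}\in\mathcal D$ we use~\eqref{eq:quasi}. If $|\theta|=O(1/(1+\sigma))$, then $|s'-s|/\delta\lesssim\sqrt{s/g}\to0$. So by Step~2 we may replace $\mathcal B(s')T(s')^p$ by its value at $s$.

The rest of the circle is empty unless $s\gtrsim1$, and on it $|\theta|\gtrsim\delta$. There, by~\eqref{eq:coef} and~\eqref{eq:Theta},
\[
|\tilde\Phi_\bp|\lesssim T^p\,\Gamma(\chi)A(s)^{-\chi}\,\Xi(\theta).
\]
This part therefore contributes $O(\Omega T^p\delta e^{-cg})$. It is negligible, because $\sigma\asymp\sqrt g/\delta$ in this case. Altogether,
\begin{equation}\label{eq:final}
[s^n]\tilde\Phi_\bp=\Omega\,N^{-1/2}\,\mathcal B(s)\,\PP(\mathcal N=n)\,T^p\,\bigl(\mathfrak m_\bp+o(1)\bigr).
\end{equation}
Both claims follow.
\end{proof}

Let $\Phi'$ again be a series with non-negative coefficients, and let $\mathcal K>0$. Combining Proposition~\ref{prop:moments} with~\eqref{eq:Xi} gives the implication
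\begin{equation}\label{eq:crude}
\Phi'(b,t)\lesssim\mathcal K\,\Theta(b)\ \text{ for all }b\le u(s)\quad\Longrightarrow\quad[s^n]\Phi'\lesssim\mathcal K\,g^{3/4}\,[s^n]\tilde\Phi .
\end{equation}

\begin{cor}\label{cor:tv}
The total variation distance between the reduced model and the law induced by~\eqref{eq:measure} tends to $0$. In particular the core has one vertex with probability tending to $1$. Moreover, for large $g$ and uniformly in $n$,
\begin{equation}\label{eq:volume}
Z_{g,n}\asymp\frac{n!\,(2g-3)!}{s^nA(s)^{2g-2}\,(1+\sigma)\sqrt g}.
\end{equation}
\end{cor}

\begin{proof}
By Proposition~\ref{prop:bad} and~\eqref{eq:crude}, the bad terms have relative mass $O(g^{-3/20})$. In any other term, the vertex has genus at least $g-\log^2g$. Its intersection number has at most $2\log^2g$ entries $\tau_0$, since the decorations are positive. By Lemma~\ref{lem:C}, the measures attached to this term in $\Phi$ and in $\tilde\Phi$ differ by a factor $1+o(1)$, uniformly.
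\end{proof}

\subsection{The separating components}

\begin{lem}\label{lem:trees}
In the reduced model, the sum of the cubes of the lengths of the curves in trees has expectation $o(T^3)$.
\end{lem}

\begin{proof}
Give each curve in a tree the extra weight $1+\vartheta\ell^3$, and let a dot denote the derivative at $\vartheta=0$. The series $\dot t$ and $\dot u$ have non-negative coefficients. The expectation in question is $[s^n]\dot\Phi/[s^n]\tilde\Phi$, where $\dot\Phi$ is the derivative of $\tilde\Phi$ in the direction $(\dot u,\dot t)$.

Differentiating~\eqref{eq:tree} and $u=t(u)$ gives
\[
\dot t=(1-K_u)^{-1}\alpha,\qquad\dot u=\frac{\dot t(u)}P,\qquad\text{where }\alpha(v)=\int_0^uK^{[3]}(v,y)Q(y)\,dy .
\]
Let $0\le v\le1/8+\eps/2$. We have $1-\sqrt{2v}-\sqrt{2y}\ge2(1/4-v-y)$. So~\eqref{eq:K} and~\eqref{eq:exponents} give
\[
\alpha(v)\lesssim\int_\eps^\infty\frac{x^{7/6}\,dx}{(x+1/8-v)^4}\lesssim\max(\eps,1/8-v)^{-11/6}.
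\]
For $y\le u$ we have $R_u(v,y)\lesssim1/\eps$, by~\eqref{eq:K} and~\eqref{eq:R}. Therefore
\[
\dot t(v)=\alpha(v)+\int_0^uR_u(v,y)\alpha(y)\,dy\lesssim\eps^{-11/6}.
\]
It follows that $\dot u\lesssim\eps^{-2}$ and, by convexity, that $\dot t'(1/8)\lesssim\eps^{-17/6}\asymp P\eps^{-3}$.

On the circle $|s'|=s$, the series $\dot\Phi$ is bounded in modulus by the derivative of $\tilde\Phi$ at $(b,t(\cdot\,;s))$ in the direction $(\dot u(s),\dot t(\cdot\,;s))$, where $b=|u(s')|$. Since all coefficients are non-negative, this derivative is at most
\[
\vartheta^{-1}\,\tilde\Phi(b+\vartheta\dot u,\,t+\vartheta\dot t)\qquad\text{for any }\vartheta>0 .
\]
Take $\vartheta=\eps^3/g$. Then $\eps_b$ changes by a factor $1+O(1/g)$. By Lemma~\ref{lem:positive} and Cauchy's estimate, we have $t''\lesssim P/\eps$ on $[0,1/8]$. So~\eqref{eq:phi} gives
\[
\phi(b+\vartheta\dot u,\,t+\vartheta\dot t;\,1)\ge(1-C/g)\,\phi_s(1).
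\]
By~\eqref{eq:model} and~\eqref{eq:coef}, the derivative is therefore $O(g\eps^{-3}\Theta(b))$. As in~\eqref{eq:crude}, the expectation is $O(g^{7/4}\eps^{-3})$, which is $o(T^3)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of $\rho_m$ were established in Section~\ref{sec:planar}. By Corollary~\ref{cor:tv} we may work in the reduced model, with the curves in chains as the non-separating components and the curves in trees as the separating ones.

By Proposition~\ref{prop:moments} and Lemma~\ref{lem:PD}, the sorted lengths of the chains, divided by $T$, converge to $\PD(1/2)$ in $\ell^1$.

Next consider the total length of the chains that have at least two curves. It is counted by multiplying $e^{\Lambda_0}$ in~\eqref{eq:model} by the contribution of these chains to $\Lambda_1$. By Lemma~\ref{lem:loops}, the coefficients of this product are $O(1/\eps_b)$. So~\eqref{eq:crude} applies with $\mathcal K=1/\eps$, and the expected total length is $O(g^{3/4}/\eps)=o(T)$. Hence splitting the chains into their curves does not change the limit in $\ell^1$.

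By Lemma~\ref{lem:trees}, the longest separating component is $o(T)$ in probability. Finally $T=(6g-6+2n)\rho$, and the total length is $(6g-6+2n)(1+o(1))$ in probability by Section~\ref{ssec:law}. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Since $n=o(g)$, we have $s\to0$. Let $w\ge0$ be a continuous function with compact support in $[0,\infty)$. Give the weight $e^{-w(\ell)}$ to each chain that consists of one curve of length $\ell$, and the weight $0$ to the other chains.

This subtracts from each $\Lambda_p$ a function $\Lambda_p^w$ that is holomorphic and bounded on the domain of Lemma~\ref{lem:loops}. The weights lie in $[0,1]$, so the upper bounds~\eqref{eq:coef} remain valid. The proof of Proposition~\ref{prop:moments} therefore gives~\eqref{eq:final}, with $\mathcal B(s)$ multiplied by $\exp(-\Lambda_0^w(u(s);1))$.

At $b=0$ there are no chains with several curves, and $U(x)=\sinh(x/2)/x$ at $\zeta=1$. So~\eqref{eq:single} gives
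\[
\Lambda_0^w(0;1)=\sum_{h=1}^m\int_0^\infty\bigl(1-e^{-w(hx)}\bigr)\,e^{-hx}\,\frac{\cosh x-1}x\,dx=\int(1-e^{-w})\,d\nu .
\]
Taking $w=0$ shows that every chain is a single curve, with probability tending to $1$. For general $w$, the expectation of $T^{-p}\mathcal P_\bp$ times the product of the weights converges to
\[
\mathfrak m_\bp\exp\Bigl(-\int(1-e^{-w})\,d\nu\Bigr).
\]
The case $\bp=\emptyset$ is the convergence of the Laplace functional to that of the Poisson process. Lemma~\ref{lem:PD}, applied to the measures tilted by the weights, then gives joint convergence and independence. We conclude by Corollary~\ref{cor:tv}, since the total length is $6g(1+o(1))$ in probability.
\end{proof}

\end{document}
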